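\documentclass[twoside,11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{te}{Theorem}[section]
\newtheorem{fac}[te]{Fact}
\newtheorem{cla}[te]{Claim}
\newtheorem{ex}[te]{Example}
\def\dok{\noindent{\bf Proof. }}
\def\kdok{\hfill $\Box$ \par \vspace*{2mm}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\X{{\mathbb X}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\M{{\mathcal M}}
\def\L{{\mathcal L}}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\ran}{ran}
\begin{document}
\begin{center}
{\large\bf MAXIMAL CHAINS OF ISOMORPHIC SUBSTRUCTURES\\[1mm]
OF COUNTABLE ULTRAHOMOGENEOUS STRUCTURES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Let $\X$ be any countable ultrahomogeneous relational structure and $\P(\X)$ the set of its copies inside itself. We prove that the order types of the maximal chains of $\la \P(\X)\cup\{\emptyset\},\subset\ra$ form one of four classes:

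(I) the types of all compact sets of reals with non-isolated minimum;

(II) the types of all nowhere dense sets of this kind;

(III) the type of $[0,1]$ alone;

(IV) the two-element type alone.

\noindent
Each class occurs, and we give criteria distinguishing them. If the language is finite and binary, the class is (I) for unstable $\X$ and (II) for stable $\X$. This dichotomy fails for one ternary relation.
\end{abstract}

\section{Introduction}
Throughout, $\X$ is a countably infinite structure with domain $X$, in an at most countable relational language. It is assumed to be {\it ultrahomogeneous}: its finite partial isomorphisms are restrictions of automorphisms. A {\it copy} is a subset of $X$ inducing a structure isomorphic to $\X$, and $\P(\X)$ is the set of copies. By $\M(\X)$ we denote the class of order types of maximal chains in $\la\P(\X)\cup\{\emptyset\},\subset\ra$.

Kurili\'c and Kuzeljevi\'c \cite{KKg} computed $\M(\X)$ for all ultrahomogeneous graphs, working through the list of Lachlan and Woodrow. They obtained the class (I) below for the Rado and Henson graphs, and the class (II) for disjoint unions of complete graphs. The same two classes describe the rational line \cite{K1}, all ultrahomogeneous partial orders \cite{KKp} and the random hypergraphs \cite{Kuz}. For an arbitrary structure with strong amalgamation it is known that $\M(\X)$ includes the class (II) \cite{KKb}. We determine the possible values of $\M(\X)$ with no additional hypothesis.

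The statement uses two invariants. A {\it coatom} is a maximal element of $\P(\X)\setminus\{X\}$. The {\it kernel} $\ker\X\subset X$ is defined in Section \ref{S3} by a recursion involving only one-point extensions of copies.

\begin{te}\rm\label{main}
Exactly one of the following holds, and each case occurs.

(I) There is a coatom, $\ker\X\neq X$, and $\M(\X)$ consists of the types of all compact sets $K\subset\R$ with non-isolated minimum.

(II) There is a coatom, $\ker\X=X$, and $\M(\X)$ consists of the types of all compact nowhere dense sets $K\subset\R$ with non-isolated minimum.

(III) There is no coatom, $\ker\X\neq X$, and every maximal chain is isomorphic to $[0,1]$.

(IV) There is no coatom, $\ker\X=X$, and $\P(\X)=\{X\}$.
\end{te}

We say accordingly that $\X$ is {\it of class} (I), (II), (III) or (IV). The next theorem extends the main theorems of \cite{KKg} and \cite{KKp} to all finite binary languages and identifies their dividing line. It covers, for instance, all ultrahomogeneous digraphs, and its proof uses no list of structures.

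\begin{te}\rm\label{binary}
If the language is finite and its symbols have arity at most two, then $\X$ is of class (I) if it is unstable, and of class (II) if it is stable.
\end{te}

The bound on the arity is optimal (Example \ref{tree}). In higher arities we have the following.

\begin{te}\rm\label{higher}
(a) If $\X$ is $\omega$-categorical and of class (II), then every sentence true in $\X$ is true in a finite substructure, and $\X$ does not have the strict order property.

(b) If the language is finite and $\X$ is stable, then $\X$ is of class (II). In a finite language the converse holds whenever $\X$ does not have the independence property.

(c) If $\X$ has strong amalgamation, it is of class (I) or (II). If, moreover, $\X$ is $\omega$-categorical and no transposition is an automorphism, it is of class (I).
\end{te}

We do not know whether the converse in (b) holds for all structures in finite languages. Theorem \ref{main} is proved in Section \ref{S3}, Theorem \ref{higher} in Section \ref{S4} and Theorem \ref{binary} in Section \ref{S5}. The examples are in Section \ref{S6}.

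\section{Preliminaries}
Inclusion $\subset$ is not assumed to be strict. Let $G$ be the automorphism group of $\X$ and $G_F$ the pointwise stabilizer of a finite set $F$. The orbits of $G_F$ on $X$ are the {\it orbits over} $F$. We write $a\equiv_E b$ if the tuples $a$ and $b$ have the same type over $E$. A {\it closure operator} will be an extensive, monotone, idempotent map $\cl:P(X)\to P(X)$ which commutes with $G$ and is finitary, meaning that $\cl(S)$ is the union of the closures of the finite subsets of $S$.

\begin{fac}\rm\label{copies}
(See \cite{KKp,LPSW}.) (a) A set $A\subset X$ is a copy iff it meets every orbit over every finite $F\subset A$.

(b) The union of a non-empty chain of copies is a copy.

(c) A finite partial isomorphism of $\X$ with range in a copy $A$ extends to an isomorphism of $X$ onto $A$.
\end{fac}

\begin{fac}\rm\label{compact}
(See \cite[Theorem 2.2]{KKp} and \cite[Theorem 6]{K1}.) If $\P(\X)\neq\{X\}$, then every maximal chain in $\P(\X)\cup\{\emptyset\}$ is isomorphic to a compact set of reals with non-isolated minimum.
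\end{fac}

If $\X$ is $\omega$-categorical, as it is whenever the language is finite, then it eliminates quantifiers and its copies are its elementary substructures. Each $G_F$ has finitely many orbits on $X^n$, and $G_F$-invariant relations are $F$-definable. A countable elementary extension of $\X$ is isomorphic to $\X$ over any finite set, which gives the following.

\begin{fac}\rm\label{realize}
Let $\X$ be $\omega$-categorical, $F\subset X$ finite, and $p$ a type over $X$ in at most countably many variables. Then there is an embedding $h:\X\to\X$ fixing $F$ such that $h(p)$, a type over the copy $h[X]$, is realized in $X$. In particular, $\P(\X)\neq\{X\}$.
\end{fac}

\begin{fac}[Shelah]\rm\label{shelah}
(\cite[II.4.7]{Sh}.) In a theory without the strict order property, every formula with the order property has the independence property.
\end{fac}

\section{General results}\label{S3}
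We first show that prescribed pairs of sets can be stacked along a countable linear order. As in \cite{KKg}, the construction uses finite conditions and the Rasiowa--Sikorski lemma. Here each condition carries a separate partial isomorphism for each level. Given a function $t$ from a set $F$ to a linear order, we write $F_{<i}=\{x\in F:t(x)<i\}$ and $F_{\leq i}=\{x\in F:t(x)\leq i\}$.

\begin{te}\rm\label{glue}
Let $\cl$ be a closure operator and $I$ an at most countable linear order. For $i\in I$ let $\Phi_i$ be a non-empty set of pairs $\la A,S\ra$ such that $A\in\P(\X)$ and $A\subset S=\cl(S)$. Suppose that one of the following holds:

(i) $\cl(\emptyset)=X$;

(ii) $I=\Q$ and, for all $i\in I$, finite $F$ and $x\notin\cl(F)$, some $\la A,S\ra\in\Phi_i$ satisfies $F\subset A$ and $x\in S\setminus A$.

\noindent
Then there is $t:X\to\{-\infty\}\cup I$ such that $X_{\leq-\infty}\cong\cl(\emptyset)$ and, for each $i\in I$, there are $\la A_i,S_i\ra\in\Phi_i$ and an isomorphism $f_i:X_{\leq i}\to S_i$ with $f_i[X_{<i}]=A_i$.
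\end{te}
\dok
Put $\Phi_{-\infty}=\{\la\emptyset,\cl(\emptyset)\ra\}$. A {\it condition} consists of a finite set $u\subset\{-\infty\}\cup I$ containing $-\infty$, a finite $F\subset X$, a function $t:F\to u$ and, for each $i\in u$, a pair $\la A_i,S_i\ra\in\Phi_i$ and an embedding
$$f_i:F_{\leq i}\to S_i\quad\mbox{such that}\quad f_i^{-1}[A_i]=F_{<i}.$$
A stronger condition extends $u$, $t$ and the maps $f_i$, and keeps the chosen pairs. There are three ways to extend a condition.

{\it Adding a level.} If $i\notin u$, choose any pair in $\Phi_i$ and embed $F_{\leq i}=F_{<i}$ in $A_i$.

{\it Adding a point.} Let $x\notin F$ and $j\in(u\setminus\{-\infty\})\cup\{\infty\}$. Suppose that each $f_l$ with $l\geq j$ has been extended to $x$ as an embedding, with $f_l(x)\in A_l$. (For $j=\infty$ this assumption is empty.) We complete these data to a condition. Let $i$ be the largest element of $u$ below $j$.

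If $x\in\cl(F_{\leq i})$, extend $f_i$ to $g\in G$ and put $f_i(x)=g(x)$. This point lies in $\cl(f_i[F_{\leq i}])\subset S_i$. If it is not in $A_i$, put $t(x)=i$ and stop. Otherwise $i\neq-\infty$, and we repeat the procedure with $i$ in place of $j$.

If $x\notin\cl(F_{\leq i})$, then (ii) holds. Add to $u$ a rational $k\in(i,j)$, with a pair $\la A_k,S_k\ra\in\Phi_k$ such that $F_{\leq i}\subset A_k$ and $x\in S_k\setminus A_k$. Let $f_k$ be the identity on $F_{\leq i}\cup\{x\}$ and put $t(x)=k$.

{\it Adding a value.} Let $i\in u$ and $y_0\in S_i\setminus\ran f_i$, and let $i=i_0<\dots<i_n$ list the elements of $u$ which are $\geq i$. We find $x_k\notin F_{\leq i_k}$ and, for $k>0$, $y_k\in A_{i_k}$, such that $f_{i_k}\cup\{\la x_k,y_k\ra\}$ is a partial isomorphism. Ultrahomogeneity gives $x_0$. Given $x_k$, the restriction of $f_{i_{k+1}}$ to $F_{\leq i_k}$ has range in $A_{i_{k+1}}$. By Fact \ref{copies}(c) it extends to $x_k$, with a value $y_{k+1}\in A_{i_{k+1}}$. This value is not in $\ran f_{i_{k+1}}$, because the remaining values of that map lie outside $A_{i_{k+1}}$. Ultrahomogeneity now gives $x_{k+1}$, and $x_{k+1}\equiv x_k$ over $F_{\leq i_k}$.

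Consequently $x=x_n\notin F$, and each $f_{i_k}$ extends by $x\mapsto y_k$. If $y_0\notin A_i$, put $t(x)=i$. Otherwise use the procedure for adding a point, with $j=i$.

Thus the countably many requirements ``$i\in u$'', ``$x\in F$'' and ``$i\in u$ and $y\notin S_i\setminus\ran f_i$'' define dense sets. Taking unions along a filter meeting all of them gives $t$ and the maps $f_i$.
\kdok

A {\it continuous chain} is a strictly increasing family $\la C_r:r\in[0,1]\ra$ of copies, with $C_1=X$, which is a maximal chain in the interval $[C_0,X]$ of $\P(\X)$. By Fact \ref{copies}(b) and maximality,
\begin{equation}\label{left}\textstyle
C_r=\bigcup_{s<r}C_s\quad\mbox{for }r>0.
\end{equation}
A compact set $K\subset\R$ is {\it admissible} if $\P(\X)$ has a coatom in case $K$ is disconnected, and has a continuous chain in case $K$ has non-empty interior.

\begin{te}\rm\label{admissible}
Let $K\subset\R$ be compact with non-isolated minimum. The type of $K$ belongs to $\M(\X)$ iff $K$ is admissible.
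\end{te}
\dok
Let a maximal chain be isomorphic to $K$. A jump of $K$ does not start at $\min K$, so it gives copies $A\subsetneq B$ with no copy strictly between them. A non-degenerate closed interval in $K\setminus\{\min K\}$ gives a maximal chain of type $[0,1]$ between two copies $A\subsetneq B$. Applying an isomorphism of $B$ onto $X$ we see that $K$ is admissible.

For the converse fix a coatom $A^0$, if there is one, and a continuous chain with minimum $A^1$, if there is one. For each of these copies fix an orbit $O^\varepsilon$ of $G$ meeting $X\setminus A^\varepsilon$.

\begin{cla}\rm\label{interval}
If $K'$ is an admissible compact set with at least two points, there is a copy $B$ such that $[B,X]$ has a maximal chain isomorphic to $K'$ and $X\setminus B$ meets one of the orbits $O^\varepsilon$.
\end{cla}
\dok
Let $(a_i,b_i)$, $i\in I$, be the bounded components of $\R\setminus K'$ together with the interiors of the non-degenerate components of $K'$. These intervals are disjoint, so $I$ is at most countable and linearly ordered by position. Their union is dense in $[\min K',\max K']$.

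Put $K_i=K'\cap[a_i,b_i]$. Apply Theorem \ref{glue} with $\cl$ constantly equal to $X$, and with $\Phi_i=\{\la A^0,X\ra\}$ if $|K_i|=2$ and $\Phi_i=\{\la A^1,X\ra\}$ otherwise. Then $B=X_{\leq-\infty}$ is a copy whose complement meets some $O^\varepsilon$. For each $i$ there is an isomorphism $\varphi_i$ of $K_i$ onto a maximal chain in $[X_{<i},X_{\leq i}]$. For $k\in K'$ define
$$\varphi(k)=\left\{\begin{array}{ll}\varphi_i(k)&\mbox{if }a_i<k<b_i,\\
B\cup\bigcup\{X_{\leq i}:b_i\leq k\}&\mbox{if there is no such }i.\end{array}\right.$$
By Fact \ref{copies}(b) the values of $\varphi$ are copies. The map $\varphi$ is monotone and extends every $\varphi_i$. If $k<k'$ are in $K'$, then $[k,k']$ contains two points of some $K_i$, so $\varphi$ is strictly increasing.

Let a copy $C\supset B$ be comparable with all values of $\varphi$. If $X_{<i}\subset C\subset X_{\leq i}$ for some $i$, then $C\in\ran\varphi_i$. Otherwise, for each $i$, either $X_{\leq i}\subset C$ or $C\subset X_{<i}$. Then $C=B\cup\bigcup_{i\in I_0}X_{\leq i}$ for an initial segment $I_0$ of $I$. Hence $C=\varphi(k)$, where $k=\sup(\{\min K'\}\cup\{b_i:i\in I_0\})$.
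\kdok

Now let $K$ be admissible, and choose $\max K=k_0>k_1>\cdots$ in $K$ converging to $\min K$. The claim, applied to $K\cap[k_{n+1},k_n]$, gives a maximal chain $\L_n$ in an interval $[B_n,X]$. Some orbit $O$ meets $X\setminus B_n$ for infinitely many $n$. Fix an enumeration of $O$.

Put $X^0=X$. Recursively choose isomorphisms $h_n:X\to X^n$ and put $X^{n+1}=h_n[B_n]$. Whenever $O\not\subset B_n$, use Fact \ref{copies}(c) to make $h_n$ send a point of $O\setminus B_n$ to the first point of $O\cap X^n$. Then $\bigcap_nX^n$ is disjoint from $O$, so it contains no copy.

The chain $\{\emptyset\}\cup\bigcup_n\{h_n[C]:C\in\L_n\}$ is isomorphic to $K$. A copy comparable with all its members lies between $X^{n+1}$ and $X^n$ for some $n$, and therefore belongs to it.
\kdok

It remains to decide when continuous chains exist. We define increasing sets $R_\alpha$ of pairs $\la F,x\ra$, where $F\subset X$ is finite and $x\in X$. Let $\cl_\alpha(S)$ be the least $T\supset S$ such that $\la F,x\ra\in R_\alpha$ and $F\subset T$ imply $x\in T$. Put $R_0=\emptyset$, take unions at limit ordinals, and let
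$$R_{\alpha+1}=R_\alpha\cup\{\la F,x\ra:\cl_\alpha(A\cup\{x\})\mbox{ is a copy for every copy }A\supset F\}.$$
Each $\cl_\alpha$ is a closure operator, and $\cl_\lambda(S)=\bigcup_{\alpha<\lambda}\cl_\alpha(S)$ for limit $\lambda$. The sequence stabilizes at a countable ordinal $\delta$, and we define
$$\ker\X=\cl_\delta(\emptyset).$$
This recursion is in the spirit of the ranked closure of \cite{LPSW}, which detects whether $\P(\X)=\{X\}$.

\begin{te}\rm\label{kernel}
(a) If $A$ is a copy, so is $\cl_\alpha(A)$, for every $\alpha$.

(b) There is a continuous chain iff $\ker\X\neq X$.

(c) Let $\cl$ be a closure operator. Suppose that for each finite $F$ and each $x\notin\cl(F)$ there is a copy $A\supset F$ such that no copy lies between $A\cup\{x\}$ and $\cl(A\cup\{x\})$. Then $\ker\X\subset\cl(\emptyset)$.
\end{te}
\dok
(a) By Zorn's lemma take a maximal copy $C$ with $A\subset C\subset\cl_\alpha(A)$. If $\la F,x\ra\in R_\alpha$ and $F\subset C$, then $\cl_\beta(C\cup\{x\})$ is a copy for some $\beta<\alpha$. It lies in $\cl_\alpha(A)$, so $x\in C$. Thus $C=\cl_\alpha(A)$.

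(b) Given a continuous chain, we show by induction on $\alpha$ that all $C_r$ are $\cl_\alpha$-closed. This gives $\ker\X\subset C_0\neq X$. Only the successor step needs an argument. Suppose that $\la F,x\ra\in R_{\alpha+1}\setminus R_\alpha$, $F\subset C_r$ and $x\notin C_r$. By (\ref{left}) there is a largest $s$ with $x\notin C_s$, and $r\leq s<1$. The copy $\cl_\alpha(C_s\cup\{x\})$ properly contains $C_s$ and, by induction, lies in $C_{s'}$ for all $s'>s$. This contradicts maximality.

Conversely, let $\ker\X\neq X$. Let $\Phi$ consist of the pairs $\la A,S\ra$ such that $S$ is $\cl_\delta$-closed and $A\neq S$ is maximal among the copies contained in $S$. If $x\notin\cl_\delta(F)$, then $\la F,x\ra\notin R_{\delta+1}$. So for some copy $A'\supset F$ the set $S=\cl_\delta(A'\cup\{x\})$ is not a copy. Extend $A'$ to a maximal copy $A\subset S$. Then $x\notin A$, since otherwise $S=\cl_\delta(A)$, contrary to (a). Hence $\Phi\neq\emptyset$, and Theorem \ref{glue}(ii) applies with all $\Phi_i=\Phi$.

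For real $r\in[0,1]$ let $C_r=\{x:t(x)<r\}$. This set is the union of the copies $X_{<q}$ over rational $q<r$, so it is a copy. The family is strictly increasing and satisfies (\ref{left}). Let $C\in[C_0,C_1]$ be a copy comparable with all its members, and let $r$ be largest with $C_r\subset C$. Then $C\subset\{x:t(x)\leq r\}$. This gives $C=C_r$, directly if $r$ is irrational and by the definition of $\Phi$ if $r$ is rational. An isomorphism of $C_1$ onto $X$ now yields a continuous chain.

(c) By induction on $\alpha$, every $\la F,x\ra\in R_\alpha$ satisfies $x\in\cl(F)$, and hence $\cl_\alpha(S)\subset\cl(S)$ for all $S$.
\kdok

\noindent{\bf Proof of Theorem \ref{main}.}
If $\P(\X)=\{X\}$, there is no coatom and no continuous chain, so (IV) holds. Otherwise, by Fact \ref{compact} and Theorem \ref{admissible}, $\M(\X)$ consists of the types of the admissible compact sets with non-isolated minimum. Since maximal chains exist, there is a coatom or a continuous chain. By Theorem \ref{kernel}(b) the three resulting cases are (I), (II) and (III). The first two occur by \cite{KKg}. For the other two see Examples \ref{tree} and \ref{integers}.
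\kdok

\section{Maximal chains of copies of $\omega$-categorical structures}\label{S4}
In this section and the next, $\acl$ is the algebraic closure in $\X^{\rm eq}$.

\begin{te}\rm\label{fsp}
If $\X$ is $\omega$-categorical and $\ker\X=X$, then every sentence true in $\X$ holds in a finite substructure, and $\X$ does not have the strict order property.
\end{te}
\dok
Fix $k\geq1$. Call $Z\subset X$ {\it rich} if it meets every orbit over every $E\subset Z$ with $|E|\leq k$. By the Ehrenfeucht--Fra\"{\i}ss\'e game, a rich set satisfies the same sentences of quantifier rank $\leq k$ as $\X$. So we look for a finite rich set.

Let $\alpha$ be least such that, for some finite $F$, there is a $G_F$-invariant rich set $Z\subset\cl_\alpha(F)$. Such an ordinal exists because $\ker\X=X$. It is not a limit, because $G_F$ has finitely many orbits. If $\alpha=0$ we are done, so suppose that $\alpha=\beta+1$.

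Call a finite set $Y$ {\it good} if $\cl_\beta(A\cup Y)$ is a copy for every copy $A\supset F$. The family of good sets is $G_F$-invariant and closed under finite unions. It contains $\emptyset$ and $F$ by Theorem \ref{kernel}(a). If $Y$ is good, $E\subset Y$ and $\la E,x\ra\in R_\alpha$, then $Y\cup\{x\}$ is good. So the good sets cover $\cl_\alpha(F)$. As $G_F$ has finitely many orbits, there is $m$ such that the good sets of size $\leq m$ cover $Z$.

Say that a finite $F'\supset F$ {\it serves} $Y$ if for each $Y'\subset X$ of size $\leq m$ there is $g\in G_{F\cup Y}$ with $g[Y']\subset\cl_\beta(F'\cup Y)$. We claim that some $F'$ serves all good sets of size $\leq km$. Otherwise there is $l\leq km$ such that, for every $F'$, some $l$-tuple enumerates a good set not served by $F'$. These sets of tuples are $F'$-definable and decrease as $F'$ grows. By compactness and Fact \ref{realize} there are a copy $A\supset F$ and a good $Y$ served by no finite subset of $A$. However, $\cl_\beta(A\cup Y)$ is a copy, so it contains a representative of each of the finitely many $G_{F\cup Y}$-orbits of $m$-tuples. Since $\cl_\beta$ is finitary, a finite subset of $A$ serves $Y$. This proves the claim.

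Fix such an $F'$ and put
$$\textstyle Z'=Z\cap\bigcup\{Y\subset\cl_\beta(F'):Y\mbox{ is good and }|Y|\leq m\}.$$
This is a $G_{F'}$-invariant subset of $\cl_\beta(F')$. Let $E\subset Z'$ have size $\leq k$ and let $O$ be an orbit over $E$. There is a good $Y$ with $E\subset Y\subset\cl_\beta(F')$ and $|Y|\leq km$. Choose $z\in O\cap Z$ and a good $Y'\ni z$ of size $\leq m$. Some $g\in G_{F\cup Y}$ maps $Y'$ into $\cl_\beta(F'\cup Y)=\cl_\beta(F')$, and then $g(z)\in O\cap Z'$. Thus $Z'$ is rich, contrary to the choice of $\alpha$.

Finally, suppose that a $\emptyset$-definable strict partial order on tuples has an infinite chain. Two members of the chain lie in the same $G$-orbit, so this orbit is partially ordered with no maximal element. The sentence expressing this has no finite model.
\kdok

A stable ultrahomogeneous structure in a finite language is $\omega$-stable. Hence it has finite rank and is one-based \cite{CHL}. It interprets no infinite group \cite{Mac}, so its minimal types are trivial and its forking is totally trivial \cite{Goode}. Writing $\perp$ for forking independence, we record this as follows.

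\begin{fac}\rm\label{stablefact}
If the language is finite and $\X$ is stable, then all imaginaries have finite U-rank, and for algebraically closed sets in $\X^{\rm eq}$:

(a) $A\perp_{A\cap B}B$;

(b) $A\perp_DB$ and $A\perp_DC$ imply $A\perp_DB\cup C$.
\end{fac}

\begin{te}\rm\label{stable}
If the language is finite and $\X$ is stable, then $\X$ is of class (II).
\end{te}
\dok
Since $\P(\X)\neq\{X\}$, it suffices to exclude continuous chains. Here ``closed'' means algebraically closed. The closed subsets of a finitely generated closed set are finitely generated, and the proper ones have smaller U-rank. A {\it component} is a finitely generated closed set which is not generated by its proper closed subsets. By induction on rank, every closed set is generated by the components it contains.

Suppose that a component $e$ lies in $\acl(A\cup B)$, where $A$ and $B$ are closed, and let $D=\acl((e\cap A)\cup(e\cap B))$. Fact \ref{stablefact} gives $e\perp_DA\cup B$. Hence $e=D$, and so $e\subset A$ or $e\subset B$. Writing $P(Y)$ for the set of components contained in $\acl(Y)$, we obtain $P(Y)=\bigcup_{y\in Y}P(y)$. In particular every component belongs to $P(y)$ for some $y\in X$, so the ranks of components are bounded.

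Suppose that $\la C_r\ra$ is a continuous chain. For a component $e\notin P(C_0)$ let $\tau(e)<1$ be the largest $r$ with $e\notin P(C_r)$, which exists by (\ref{left}). Call $e$ {\it fresh} if all components properly contained in $e$ belong to $P(C_{\tau(e)})$. A minimal component outside some $P(C_s)$ is fresh, so fresh components exist. Fix a fresh $e$ of maximal rank, and put $r=\tau(e)$, $A=C_r$ and
$$S=\{y\in X:\mbox{every member of }P(y)\setminus P(A)\mbox{ contains }e\}.$$
Clearly $A\subset S$. Also $S\subset C_s$ for all $s>r$. Indeed, if $y\in S\setminus C_s$, then a minimal member of $P(y)\setminus P(C_s)$ is fresh and properly contains $e$, which is impossible.

Let $F\subset S$ be finite and $y\in X$. Put $H=\acl(F\cup e)$, and let $Z$ be the closed set generated by the members of $P(y)$ which do not contain $e$. A component in $Z\cap H$ does not contain $e$ and belongs to $P(F)\cup P(e)$. Since $F\subset S$ and $e$ is fresh, it belongs to $P(A)$. Thus $Z\cap H\subset\acl(A)$.

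Choose finite tuples $\bar z$ and $\bar e$ generating $Z$ and $e$. By Fact \ref{stablefact}(a), the formula isolating $\tp(\bar z/F\bar e)$ does not fork over the model $A$. It is therefore realized in $A^{\rm eq}$. So some $g\in G$ fixes $F$ and $\bar e$ and maps $Z$ into $\acl(A)$. Then $g(y)\in S$, and by Fact \ref{copies}(a) the set $S$ is a copy. If $y$ is chosen with $e\in P(y)$, then $e\in P(g(y))$ and so $g(y)\notin A$. Hence $C_r\subsetneq S\subset\bigcap_{s>r}C_s$, contradicting maximality.
\kdok

\noindent{\bf Proof of Theorem \ref{higher}.}
Parts (a) and (b) follow from Theorems \ref{fsp} and \ref{stable} and Fact \ref{shelah}.

(c) Strong amalgamation is equivalent to the infinitude of all orbits over $F$ in $X\setminus F$, for every finite $F$. So $X\setminus\{x\}$ is a coatom, by Fact \ref{copies}(a).

Suppose that $\X$ is also $\omega$-categorical and $\ker\X=X$. By Theorem \ref{kernel}(c) for the identity operator, there are a finite $F$ and $x\notin F$ such that $A\cup\{x\}$ is a copy for every copy $A\supset F$. The same holds for all elements of the infinite orbit $O$ of $x$ over $F$. Fact \ref{realize} gives a copy $A\supset F$ and distinct $x_1,x_2,x_3\in O$ with the same type over $A$. Since $A\cup\{x_i,x_j\}$ is an elementary substructure, $x_i$ and $x_j$ have the same type over $X\setminus\{x_i,x_j\}$.

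Given a tuple $w$ avoiding $x_1,x_2$, move $x_3$ by an element of $G_{\{x_1,x_2\}}$ so that it does not occur in $w$. Then
$$x_1x_2w\equiv x_3x_2w\equiv x_3x_1w\equiv x_2x_1w.$$
So the transposition of $x_1$ and $x_2$ is an automorphism.
\kdok

\section{Maximal chains of copies of binary structures}\label{S5}
In this section the language is finite, with arities at most two. Thus the type of a tuple is determined by the types of its pairs of entries. We call this property {\it binarity}. By Theorems \ref{main} and \ref{stable}, Theorem \ref{binary} follows from Theorems \ref{unstable} and \ref{coatom} below.

A complete type is {\it stable} if all its extensions are definable. Equivalently, no formula has the order property with the first argument ranging over its realizations. Extensions of stable types are stable, and if $\tp(a/E)$ and $\tp(b/Ea)$ are stable, so is $\tp(b/E)$. Hence we obtain a closure operator by setting
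$$\st(S)=\{x\in X:\tp(x/F)\mbox{ is stable for some finite }F\subset S\}.$$

\begin{fac}[Adler, Casanovas and Pillay]\rm\label{acp}
(\cite{ACP}.) If a stable type $p$ over $B$ does not fork over $H\subset B$, then its restriction to $H$ is stable.
\end{fac}

\begin{te}\rm\label{unstable}
If $\ker\X=X$, then $\X$ is stable.
\end{te}
\dok
For $x\equiv x'$ let $S(x,x')=\{s\in X:xs\equiv x's\}$. By binarity $x\equiv x'$ over $S(x,x')$. Call the triple $\la z,x,x'\ra$ {\it movable} if $z\in\st(S(x,x')\cup\{x\})$. This depends only on the type of the triple.

\begin{cla}\rm\label{move}
If $\la z,x,x'\ra$ is movable and $E\subset S(x,x')$ is finite, there is $z'\in\st(\{z,x,x'\})$ such that $z'x'\equiv_Ezx$.
\end{cla}
\dok
Put $S=S(x,x')$ and $H=\{z,x,x'\}$. Let $q$ be the image of $\tp(z/Sx)$ under the map fixing $S$ and sending $x$ to $x'$. Then $q$ is stable and $G_H$-invariant. Its complete extensions over $X$ are determined by the definitions of finitely many atomic formulas. So they form a non-empty, at most countable, compact space on which $G_H$ acts.

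The last non-empty Cantor--Bendixson derivative of this space is finite, so some extension $p$ has a finite $G_H$-orbit. Then $p$ is definable over $\acl(H)$ and does not fork over $H$. By Fact \ref{acp} its restriction to $H$ is stable. Let $z'$ realize its restriction to $H\cup E$.
\kdok

We show that $\st$ satisfies the hypothesis of Theorem \ref{kernel}(c). Then $\st(\emptyset)=X$, so all 1-types are stable and $\X$ is stable.

Suppose that the hypothesis fails for $F$ and $x\notin\st(F)$, and let $O$ be the orbit of $x$ over $F$. By invariance and iteration, for each copy $A\supset F$ and each finite $Y\subset O$,
\begin{equation}\label{between}
\mbox{some copy lies between }A\cup Y\mbox{ and }\st(A\cup Y).
\end{equation}
By quantifier elimination, some atomic formula $\varphi(x,y)$ has the order property with $x$ restricted to $O$. By Theorem \ref{fsp} and Fact \ref{shelah} this restricted formula has the independence property. Ramsey's theorem and Fact \ref{realize} give a copy $A\supset F$ and an $A$-indiscernible sequence $a_0,a_1,\dots$ in $O$ such that every finite pattern of truth values of the formulas $\varphi(a_i,y)$ is realized.

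Fix $n$ and let $Y=\{a_{3i},a_{3i+2}:i<n\}$. By (\ref{between}) there is $z_0\in\st(A\cup Y)$ satisfying $\varphi(a_{3i},z_0)\wedge\neg\varphi(a_{3i+2},z_0)$ for all $i<n$. Put $x_i'=a_{3i+1}$. Choose $x_i\in\{a_{3i},a_{3i+2}\}$ so that $\varphi(x_i,z_0)$ and $\varphi(x_i',z_0)$ have different truth values. By indiscernibility $S(x_i,x_i')$ contains $A$ and all the other terms of the sequence. So $\la z_0,x_i,x_i'\ra$ is movable.

For $i=0,\dots,n-1$ obtain $z_{i+1}$ by applying Claim \ref{move} to $\la z_i,x_i,x_i'\ra$, with $E=\{x_j,x_j':j\neq i\}$. This triple is movable, since the earlier steps preserve the type over $x_ix_i'$. We get:

(a) $z_{i+1}\in\st(\{z_i,x_i,x_i'\})$;

(b) $z_j\equiv z_{i+1}$ over $x_ix_i'$, for $j>i$;

(c) $\varphi(x_i',z_j)$ and $\varphi(x_i',z_0)$ have the same truth value iff $j\leq i$.

\noindent
These conditions are first-order, by $\omega$-categoricity, and $n$ was arbitrary. So there are infinite sequences in $X$ satisfying them. Choose an infinite $J\subset\omega$ on which both $\tp(z_0z_j)$ and the truth value of $\varphi(x_j',z_0)$ are constant. Let $l=\min J$ and $H=\{z_0\}\cup\{x_i,x_i':i<l\}$. By (a), $\tp(z_l/H)$ is stable. By (b) and binarity, all $z_j$ with $j\in J$ realize it. By (c) these elements witness the order property, a contradiction.
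\kdok

To find a coatom we use thorn rank, in the form given by Simon for $\omega$-categorical structures.

\begin{fac}\rm\label{rank}
(See \cite{Si}, where finiteness of the rank for binary structures is also proved.) For finite tuples and finite sets of imaginaries there is a $G$-invariant rank $\rk(a/E)\in\omega$, non-increasing in $E$, such that:

(R1) $\rk(a/E)=0$ iff $a\in\acl(E)$;

(R2) $\rk(ab/E)=\rk(a/Eb)+\rk(b/E)$;

(R3) for all $a,b,E$ there is $a'\equiv_Ea$ with $\rk(a'/Eb)=\rk(a/E)$;

(R4) if $\rk(a/E)=n+1$, there are a finite $E'\supset E$ and $e\in\acl(E'a)\setminus\acl(E')$ with $\rk(a/E'e)\geq n$.
\end{fac}

From now on $a\perp_Eb$ means $\rk(a/Eb)=\rk(a/E)$. By (R1) and (R2) this relation is symmetric and unaffected by adjoining algebraic elements, and $a\perp_Ebc$ is equivalent to the conjunction of $a\perp_Eb$ and $a\perp_{Eb}c$. In (R4) we necessarily have $a\perp_EE'$ and $\rk(e/E')=1$. The two claims in the next proof show that this independence is totally trivial. For simple binary structures, triviality of forking is due to Koponen \cite{Kop}.

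\begin{te}\rm\label{coatom}
$\P(\X)$ has a coatom.
\end{te}
\dok
Tuples from $X$, as opposed to imaginaries, will be called real.

\begin{cla}\rm\label{triple}
If $e,c,d$ are pairwise independent over $F$ and $e\in\acl(Fcd)$, then $e\in\acl(F)$.
\end{cla}
\dok
Suppose that $e\notin\acl(F)$. Using (R3), replace $F$, $c$ and $d$ in turn by real representatives, each independent from the remaining data over the base and the object represented. This preserves the hypotheses. Write $e=\pi(b)$, where $\pi$ is $\emptyset$-definable, $b$ is real and $b\perp_{Fe}cd$. Then $b,c,d$ are pairwise independent over $F$.

For finite real $E\supset F$ with $b\perp_FE$ let
$$M(E)=\{\tp(bb'):b'\equiv_Eb\mbox{ and }b'\perp_Eb\}.$$
These finite sets decrease as $E$ grows. Choose $E$ with $M(E)$ minimal, conjugate it over $Fb$ so that $E\perp_Fbcd$, and replace $F$ by $E$. The hypotheses still hold, and now
\begin{equation}\label{minimal}
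M(E)=M(F)\mbox{ for all finite real }E\supset F\mbox{ with }b\perp_FE.
\end{equation}

Take $c'\equiv_{Fd}c$ with $c'\perp_{Fd}cb$. Let $\Gamma$ be the pointwise stabilizer of $Fecc'$, and let $\Omega$ consist of $F$ and all entries of the $\Gamma$-conjugates of $d$. By binarity $c\equiv_\Omega c'$. Since $e\in\acl(Fcd)$, the set of all $e'$ with $ce\equiv_\Omega c'e'$ is finite and non-empty. It is $\Gamma$-invariant, so any such $e'$ belongs to $\acl(Fecc')$. Fix one.

Choose $b'$ with $c'e'b'\equiv_{Fd}ceb$ and $b'\perp_{Fdc'e'}cb$. As $e'\in\acl(Fdc')$, we have $c'b'\perp_{Fd}cb$. Together with $b'\perp_Fd$ this gives $b'\perp_Fb$. Together with $c\perp_Fd$ it gives $c\perp_Fc'b'$. Since also $b'\perp_Fc'$, the tuple $w=cc'$ satisfies
\begin{equation}\label{step}
b'\equiv_Fb,\qquad b'\perp_Fb,\qquad b'\perp_Fw,\qquad\pi(b')\in\acl(F\,\pi(b)\,w).
\end{equation}

Starting from $b_0=b$, we construct $b_n$ and $w_n$ such that, for $E_n=Fw_1\dots w_n$,
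$$b_n\perp_FE_n,\quad b_{n+1}\equiv_{E_n}b_n,\quad b_{n+1}\perp_FE_nb_0\dots b_n,\quad b_nb_{n+1}w_{n+1}\equiv_Fbb'w.$$
Given stage $n$, apply (\ref{minimal}) to the $F$-conjugate $b_n$ of $b$. It gives $b_{n+1}\equiv_{E_n}b_n$ with $b_{n+1}\perp_{E_n}b_n$ and $b_nb_{n+1}\equiv bb'$. By binarity the last equivalence holds over $F$. By (R3) we can take $b_{n+1}$ independent from the earlier $b_i$ over $E_nb_n$. Now choose $w_{n+1}$ of the required type, independent from $E_n$ over $Fb_nb_{n+1}$. Then $b_nb_{n+1}w_{n+1}\perp_FE_n$, and (\ref{step}) yields $b_{n+1}\perp_FE_{n+1}$.

Choose an infinite $J\subset\omega$ on which $\tp(b_0b_m)$ is constant, and let $n=\min J$. By binarity all $b_m$, $m\in J$, have the same type over $E_nb_0$. By (\ref{step}), $\pi(b_n)\in\acl(E_nb_0)$. So $\pi(b_m)$ takes finitely many values for $m\in J$. But these elements are independent and non-algebraic over $F$, hence distinct. This is a contradiction.
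\kdok

\begin{cla}\rm\label{trivial}
If $b\perp_Ec$ and $b\perp_Ed$, then $b\perp_Ecd$.
\end{cla}
\dok
We use induction on $\rk(b/E)+\rk(d/E)$, and may assume that both ranks are positive. By (R3) and (R4), after enlarging $E$ by a set independent from $bcd$, there are $b_1\in\acl(Eb)$ and $d_1\in\acl(Ed)$ of rank one over $E$.

If $\rk(b/E)>1$, the induction hypothesis gives $b_1\perp_Ecd$ and $b\perp_{Eb_1}cd$. If $\rk(d/E)>1$, it gives $b\perp_Ecd_1$ and then $b\perp_{Ed_1}cd$. In both cases the claim follows.

Let both ranks be one. If $d\in\acl(Ec)$ there is nothing to prove. Otherwise $d\perp_Ec$, so $b\notin\acl(Ecd)$ by Claim \ref{triple}. This means that $b\perp_Ecd$.
\kdok

For infinite $A$ let $\rk(c/A)$ be the minimum of $\rk(c/E)$ over finite $E\subset A$. Let $b\in X$, and let $A\subset X$ be maximal subject to $b\notin\acl(A)$. Take a finite $F\subset A$ with $\rk(b/F)=\rk(b/A)$. Then $A\subset\{c\in X:b\perp_Fc\}$, and by Claim \ref{trivial} and maximality equality holds.

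For finite $E$ with $F\subset E\subset A$, each orbit over $E$ has an element independent from $b$ over $E$, by (R3). This element belongs to $A$, so $A$ is a copy. If $c\notin A$, then $c\not\perp_Eb$ for every such $E$. Therefore
\begin{equation}\label{drop}
\rk(c/Ab)<\rk(c/A)\quad\mbox{for all }c\in X\setminus A.
\end{equation}

Suppose that there is no coatom. Take $b_0\in X\setminus\acl(\emptyset)$ and, by Zorn's lemma, a set $A_0$ maximal subject to $b_0\notin\acl(A_0)$. Given $b_n$ and $A_n$, take a copy $B$ with $A_n\subsetneq B\subsetneq X$. Since $\acl(B)\cap X=B$, we have $b_n\in B$. Choose $b_{n+1}\in X\setminus B$ and $A_{n+1}\supset B$ maximal subject to $b_{n+1}\notin\acl(A_{n+1})$.

By (\ref{drop}), $\rk(b_n/A_{i+1})<\rk(b_n/A_i)$ for all $i<n$. Hence $\rk(b_n/\emptyset)\geq n$ for every $n$. This is impossible, because $G$ has finitely many orbits on $X$.
\kdok

\section{Examples}\label{S6}

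\begin{ex}\rm\label{tree}
{\it Class (III), with one ternary relation.} Let $\la T,\leq,\wedge\ra$ be the Fra\"{\i}ss\'e limit of the finite meet-trees, and let $R(x,y,z)$ mean $x\wedge y\leq z$. The meet-tree generated by a finite set consists of the meets of its pairs, and $x\wedge y\leq u\wedge v$ iff $R(x,y,u)$ and $R(x,y,v)$. Hence $\la T,R\ra$ is ultrahomogeneous. Its copies are closed under $\wedge$, by Fact \ref{copies}(a).

The {\it cones} at $b$ are the classes of the equivalence relation $x\wedge y>b$ on $\{x:x>b\}$. There are infinitely many of them, and they are pairwise isomorphic. So removing one cone from $T$ leaves a copy. If $A$ is a copy and $b\notin A$, then at most one cone at $b$ meets $A$. For a cone $V$ at $b$ disjoint from $A$ we have $A\subsetneq T\setminus V\subsetneq T$. Thus there are proper copies but no coatoms, and every maximal chain is isomorphic to $[0,1]$.
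\end{ex}

\begin{ex}\rm\label{integers}
{\it Class (IV).} The set $\Z$ with the relations $y-x=n$, $n\in\Z$, is ultrahomogeneous, and all its self-embeddings are translations.
\end{ex}

\begin{ex}\rm
{\it The rational Urysohn space is of class (I).} It has strong amalgamation, so it has a coatom. Let $F\neq\emptyset$ be finite and $x\notin F$. Adjoin a point $x^*$ to the whole space by setting $d(x^*,a)=\min_{f\in F}(d(x,f)+d(f,a))$. Embed the result in the original space, fixing $F$ and sending $x^*$ to $x$. This gives a copy $A\supset F$ such that $x$ is isolated in $A\cup\{x\}$, so $A\cup\{x\}$ is not a copy. By Theorem \ref{kernel}(c) for the identity operator, the kernel is empty.
\end{ex}

\begin{ex}\rm
{\it A stable $\omega$-categorical structure of class (I).} Let $X$ be the free $\Z/4\Z$-module of countably infinite rank, with a relation for each orbit of tuples. The copies are the free submodules of infinite rank. If $h:X\to\Z/4\Z$ is a surjective homomorphism, then $A=h^{-1}(0)$ is a copy. The only submodule strictly between $A$ and $X$ is isomorphic to $A\oplus\Z/2\Z$, which is not free. So $A$ is a coatom.

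Let $\cl(S)$ be the submodule generated by $S$. If $F$ is finite and $x\notin\cl(F)$, then $x\notin\cl(F\cup\{2x\})$. Since $\Z/4\Z$ is self-injective, some homomorphism $h:X\to\Z/4\Z$ vanishes on $F$ and has $h(x)=2$. Changing its value on a basis vector outside the supports of $F$ and $x$, we make $h$ surjective. For $A=h^{-1}(0)$ the module $\cl(A\cup\{x\})$ is not free. By Theorem \ref{kernel}(c), $\ker\X\subset\{0\}$. Thus finiteness of the language in Theorem \ref{stable} cannot be replaced by $\omega$-categoricity.
\end{ex}

\end{document}
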